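\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\partial_t}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title[Fr\'emond's model of irreversible phase change]
{Global strong solutions of Fr\'emond's model\\ of irreversible phase change in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\'emond's model of irreversible phase change couples a unidirectional
diffusion equation for the phase to a heat equation whose source is
quadratic in the rate of the phase. For the full model, global strong
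solutions have been known only in one space dimension. We prove their
existence, uniqueness, uniform boundedness and convergence to a steady
state in dimensions two and three, for initial data of any size. The only
condition on the material constants is $L\le\frac54c\,\theta_c$, where $L$
is the latent heat, $c$ the specific heat and $\theta_c$ the transition
temperature. It holds in particular for the usual normalization of the
model. Uniqueness needs no such condition. The proof of existence rests on
an estimate for the cube of the rate, with weights that depend on the phase
and solve a Riccati equation.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Glue hardens, an egg cooks and a solid accumulates damage, and none of these
processes runs backwards. In continuum mechanics this is expressed by a sign
constraint on the rate of a phase variable (see~\cite{Fre}). Akagi and
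Kimura~\cite{AK} isolated the equation that such models have in common,
\begin{equation}\label{uni}
 \pt u=(\Delta u+f)_+ ,
\end{equation}
and developed its strong solution theory for a prescribed $f$. In
applications $f$ is not prescribed. It is generated by the process that it
drives, and the question is whether this feedback can create a singularity.

We study this question for the model of irreversible phase change of
Bonfanti, Fr\'emond and Luterotti~\cite{BFL,Fre}. The absolute temperature
$\theta$ and the volume fraction $\chi$ of the new phase satisfy
\begin{align}
 c\,\pt\theta+\frac L{\theta_c}\,\theta\,\pt\chi-k\Delta\theta
   &=\mu\,(\pt\chi)^2,\label{F1}\\
 \mu\,\pt\chi+\partial I_{[0,\infty)}(\pt\chi)-\nu\Delta\chi
   +\partial I_{[0,1]}(\chi)&\ni\frac L{\theta_c}(\theta-\theta_c).\label{F2}
\end{align}
Here $\partial I_K$ is the subdifferential of the indicator function of $K$.
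The positive constants $c,L,\theta_c,k,\mu,\nu$ are the specific heat, the
latent heat, the transition temperature, the conductivity, the viscosity and
the interfacial energy coefficient. The system is called the \emph{full
model}, because it keeps the heat $\mu(\pt\chi)^2$ produced by dissipation.
We multiply time by $\nu/\mu$, multiply $\theta$ and $\theta_c$ by
$L/(\nu\theta_c)$, and keep the same letters. The system then reads
\begin{equation}\label{red}
 \pt\theta-\kappa\Delta\theta=\ell\,\pt\chi\,(\pt\chi-\theta),\qquad
 \pt\chi=(\Delta\chi+\theta-\theta_c)_+\one_{\{\chi<1\}}
\end{equation}
(see Section~\ref{S:incl}). In terms of the original constants,
\begin{equation}\label{ell}
 \kappa=\frac{k\mu}{c\nu},\qquad \ell=\frac{L}{c\,\theta_c}.
\end{equation}

The difficulty lies in the quadratic source. The rate $\pt\chi$ has the size
of $\theta$, so the first equation resembles
$\pt\theta-\Delta\theta=\theta^2$, whose solutions blow up. Conservation of
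energy bounds $\theta$ and $|\nabla\chi|^2$ in $L^1(\Omega)$. Under the
natural scaling
$(\theta,\chi)\mapsto(\lambda^2\theta,\chi)(\lambda x,\lambda^2t)$, this bound
is critical in two dimensions and supercritical in three. The second law of
thermodynamics controls only $(\pt\chi)^2/\theta$.

Earlier work falls into three groups. In the first, the quadratic term is
dropped or the system is regularized, and global solutions are obtained in
three dimensions~\cite{BFL,CLSS,LSS1}. In the second, the full model is kept.
Lauren\c{c}ot, Schimperna and Stefanelli~\cite{LaSS} constructed global
strong solutions in one dimension (see~\cite{LS} for the reversible
analogue). Luterotti, Schimperna and Stefanelli~\cite{LSS2} obtained local
solutions in three dimensions. In the third group the notion of solution is
weakened. Following Feireisl, Petzeltov\'a and Rocca~\cite{FPR}, the heat
equation of this or a related model is replaced by an entropy inequality and
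a balance of total energy~\cite{RR2,LRS}. Rocca and
Rossi~\cite[Section~1.1]{RR} describe the three-dimensional problem with the
quadratic term as out of reach. To our knowledge, global strong solvability
of \eqref{F1}--\eqref{F2} has remained open in both two and three
dimensions, and no uniqueness theorem covers the two constraints in
\eqref{F2} together.

We prove that the full model has a unique global strong solution in
dimensions $n\le3$ whenever $\ell\le5/4$. The solution is bounded uniformly
in time and converges to a steady state. There is no restriction on the size
of the data or of the domain, nor on $k$, $\mu$ and $\nu$. The result covers
the normalization $c=L/\theta_c=k=\mu=\nu=1$, in which the problem is usually
stated. For $\ell>5/4$ we prove uniqueness, local existence and a
continuation criterion. Global existence in that range remains open.

The main step is an a priori estimate. We differentiate the phase equation in
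time and test it with $(\pt\chi)^2$ times a weight that depends on $\chi$. We
also test the undifferentiated equation with $(\pt\chi)^3$ times a second
weight. When the weights solve a Riccati equation, the gradient terms form a
perfect square. Two unweighted identities for the heat equation then turn the
remaining terms into a positive definite form that does not involve $\kappa$.
Weights depending on a bounded unknown are a known device. They appear in the
small-range regularity theory of Hildebrandt and Widman~\cite{HW} and in the
work of Winkler~\cite{Win} and Tao~\cite{Tao} on chemotaxis. From~\cite{AK} we
take the discretization of \eqref{uni} by obstacle problems and the iteration
of a Lewy--Stampacchia inequality. For uniqueness we adapt the $L^1$
contraction property of the Stefan problem, and we absorb a logarithmic loss
as Yudovich~\cite{Yud} did for the Euler equations.

Section~\ref{S:main} contains the statements. Section~\ref{S:phase} treats
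the phase equation with a prescribed force. Regularity and uniqueness are
proved in Section~\ref{S:uni}, global existence in Section~\ref{S:ex}, and
convergence in Section~\ref{S:long}. Section~\ref{S:incl} returns to the
inclusion \eqref{F2}.

\bigskip
\noindent{\bf Notation.}
We write $Q_T=\Omega\times(0,T)$ for $0\le T\le\infty$, and $\|\cdot\|_r$ for
the norm of $L^r(\Omega)$. The mean of $v$ over $\Omega$ is
$\langle v\rangle$, and $e^{t\Delta}$ is the Neumann heat semigroup. The
symbols $\vee$ and $\wedge$ stand for maximum and minimum, and
$r_+=r\vee0$. Relations between measurable functions hold almost everywhere.
Positive constants $C$ may change at each occurrence.

\section{Main results}\label{S:main}

Let $\Omega\subset\R^n$, $n\le3$, be a bounded connected open set with smooth
boundary and outer normal $\mathbf n$. Let $\kappa,\ell,\theta_c>0$. We
consider the problem
\begin{alignat}{2}
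 \pt\theta-\kappa\Delta\theta&=\ell\,\pt\chi\,(\pt\chi-\theta)
   &\quad&\text{in }Q_T,\label{heat}\\
 \pt\chi&=(\Delta\chi+\theta-\theta_c)_+\one_{\{\chi<1\}}
   &&\text{in }Q_T,\label{phase}\\
 \partial_{\mathbf n}\theta=\partial_{\mathbf n}\chi&=0
   &&\text{on }\partial\Omega\times(0,T),\label{bc}\\
 (\theta,\chi)|_{t=0}&=(\theta_0,\chi_0)&&\text{in }\Omega.\label{ic}
\end{alignat}
Set
\[
 X^r=\{v\in W^{2,r}(\Omega)\colon\partial_{\mathbf n}v=0\},\qquad
 \cW_T=W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;X^2),
\]
and recall that $\cW_T\subset C([0,T];H^1(\Omega))$. Throughout the paper we
assume that
\begin{equation}\label{data}
 \theta_0\in X^3,\quad \min_{\overline\Omega}\theta_0>0,\qquad
 \chi_0\in X^2,\quad \Delta\chi_0\in L^\infty(\Omega),\quad 0\le\chi_0\le1 .
\end{equation}

\begin{Def}[Strong solution]
A \emph{strong solution on $[0,T]$} is a pair
$(\theta,\chi)\in\cW_T\times\cW_T$ that satisfies \eqref{heat}, \eqref{phase}
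and \eqref{ic}. For $0<T_*\le\infty$, a strong solution on $[0,T_*)$ is a
pair that is a strong solution on $[0,T]$ for every $T<T_*$.
\end{Def}

By \eqref{phase}, the function $\chi$ is nondecreasing in time and
$\pt(\chi-1)_+=0$. Hence $\chi_0\le\chi\le1$. Our first theorem holds for all
values of the constants.

\begin{Th}[Uniqueness and regularity]\label{T:uni}
For each $T>0$ there is at most one strong solution on $[0,T]$. Its
temperature is positive, and
\begin{gather*}
 \theta\in W^{1,3}(0,T;L^3(\Omega))\cap L^3(0,T;X^3),\qquad
 \pt\chi\in L^2(0,T;H^1(\Omega)),\\
 \theta,\ 1/\theta,\ \pt\chi,\ \Delta\chi\in L^\infty(Q_T).
\end{gather*}
\end{Th}

The next theorem is the main result.

\begin{Th}[Global existence]\label{T:ex}
Suppose that $\ell\le5/4$. Then \eqref{heat}--\eqref{ic} has a strong solution
on $[0,\infty)$, and $\theta$, $\pt\chi$ and $\Delta\chi$ belong to
$L^\infty(Q_\infty)$.
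\end{Th}

\begin{Rem}[The condition on $\ell$]
By \eqref{ell}, $\ell$ is the ratio of the latent heat to $c\,\theta_c$, where
$\theta_c$ is an absolute temperature. It is about $0.3$ for water and about
$0.4$ for aluminium. We do not claim that $5/4$ is optimal.
\end{Rem}

For larger $\ell$, the same proof shows that a singularity would require an
increase of the phase by a definite amount within arbitrarily short time
intervals.

\begin{Th}[Continuation criterion]\label{T:crit}
For every $\ell>0$ there is a maximal strong solution, defined on $[0,T_*)$
with $0<T_*\le\infty$. If $T_*<\infty$, then
\[
 \sup_{t_0<t<T_*}\|\chi(t)-\chi(t_0)\|_\infty>\frac5{4\ell}
 \qquad\text{for every }t_0\in[0,T_*).
\]
\end{Th}

Finally, we describe the behavior for large times.

\begin{Th}[Convergence as $t\to\infty$]\label{T:long}
Suppose that $\ell\le5/4$. There are a constant $\theta_\infty>0$ and a
function $\chi_\infty\in X^2$ with $\chi_0\le\chi_\infty\le1$ such that
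\[
 \theta(t)\to\theta_\infty\ \text{ in }C(\overline\Omega),\qquad
 \chi(t)\to\chi_\infty\ \text{ in }C^1(\overline\Omega).
\]
The limit is a steady state, that is,
$-\Delta\chi_\infty\ge\theta_\infty-\theta_c$ in $\{\chi_\infty<1\}$. The
energy
\begin{equation}\label{energy}
 \int_\Omega\Big(\theta+\frac\ell2|\nabla\chi|^2+\ell\,\theta_c\,\chi\Big)\,\d x
\end{equation}
takes the same value at every time and at $(\theta_\infty,\chi_\infty)$.
\end{Th}

\section{The phase equation with a prescribed force}\label{S:phase}

In this section $f$ is given, and we look for $\chi\in\cW_T$ such that
\begin{equation}\label{P}
 \pt\chi=(\Delta\chi+f)_+\one_{\{\chi<1\}}\ \text{ in }Q_T,\qquad\chi(0)=\chi_0 .
\end{equation}
We always write
\[
 w=\pt\chi,\qquad h=\pt\chi-\Delta\chi .
\]
Since $w=0$ on $\{\chi=1\}$, the equation in \eqref{P} is equivalent to
\begin{equation}\label{compl}
 w\ge0,\qquad\chi\le1,\qquad h\ge f\ \text{ in }\{\chi<1\},\qquad
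 h=f\ \text{ in }\{w>0\}.
\end{equation}

\begin{Prop}\label{P:phase}
Let $f\in W^{1,2}(0,T;L^2(\Omega))$ with $f(0)\in L^\infty(\Omega)$. Put
\[
 f^*(x)=\max_{0\le t\le T}|f(x,t)|,\qquad w_0=(\Delta\chi_0+f(0))_+ .
\]
Then \eqref{P} has exactly one solution $\chi\in\cW_T$. It has the following
properties.
\begin{enumerate}[{\rm (i)}]
\item $|h|\le f^*\vee|\Delta\chi_0|$.
\item $\|w\|_{L^\infty(0,T;L^2)}+\|\nabla w\|_{L^2(Q_T)}
 \le C\big(\|w_0\|_2+\|\pt f\|_{L^1(0,T;L^2)}\big)$.
\item For $j=0,1$ we have $0\le w\le W_j$, where
\[
 \pt W_j-\Delta W_j+jW_j=|\pt f|+jw,\qquad\partial_{\mathbf n}W_j=0,\qquad
 W_j(0)=\|w_0\|_\infty .
\]
\item Let $f_i\to f$ in $L^2(Q_T)$, with $f_i(0)=f(0)$ and $\pt f_i$ bounded
in $L^2(Q_T)$. Then the corresponding rates converge to $w$ in $L^2(Q_T)$.
\item Let $f^1,f^2$ be two such forces with $f^1(0)=f^2(0)$. Then the
corresponding rates satisfy, for $0\le t\le T$,
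\begin{equation}\label{L1}
 \|w^1-w^2\|_{L^1(Q_t)}\le2\int_0^t\|\pt f^1-\pt f^2\|_{L^1(Q_r)}\,\d r .
\end{equation}
\end{enumerate}
\end{Prop}

Two lemmas precede the proof. The first gives uniqueness. The usual test with
the difference of the rates is not available, because of the obstacle
$\chi\le1$.

\begin{Lem}\label{L:uni}
Problem \eqref{P} has at most one solution in $\cW_T$.
\end{Lem}

\begin{proof}
Let $\chi^1,\chi^2$ be solutions and let $\varepsilon>0$. Put
\[
 v=\chi^1-\chi^2-\varepsilon t,\qquad y=v_+,\qquad d=(\pt y)_+,\qquad
 g=(\varepsilon-\Delta v)_+ ,
\]
and extend $y$ and $d$ by zero for $t<0$. Where $d>0$, we have
$\chi^2<\chi^1\le1$, and therefore
\[
 \varepsilon<\pt\chi^1-\pt\chi^2
 \le(\Delta\chi^1+f)_+-(\Delta\chi^2+f)_+\le(\Delta v)_+ .
\]
Thus $gd=0$ in $Q_T$.

Let $\tau=T/m$ with $m\in\mathbb N$, and let
$d_\tau(t)=\tau^{-1}\int_{t-\tau}^td(r)\,\d r$. For almost every
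$r\in(0,\tau)$, the times $t_j=r+j\tau$, $0\le j<m$, satisfy $v(t_j)\in X^2$.
Define $z_{-1}=0$ and $z_j=z_{j-1}\vee y(t_j)$. Since
$z_{j-1}\ge y(t_j-\tau)\ge0$,
\[
 \varphi_j:=z_j-z_{j-1}=(v(t_j)-z_{j-1})_+\le\tau d_\tau(t_j).
\]
Let $E(z)=\int_\Omega(\frac12|\nabla z|^2+\varepsilon z)\,\d x$. We have
$\nabla z_j=\nabla v(t_j)$ on $\{\varphi_j>0\}$, and
$\nabla z_j=\nabla z_{j-1}$ elsewhere. By convexity,
\[
 E(z_j)-E(z_{j-1})
 \le\int_\Omega\big(\nabla v(t_j)\cdot\nabla\varphi_j+\varepsilon\varphi_j\big)\,\d x
 \le\tau\int_\Omega g(t_j)\,d_\tau(t_j)\,\d x .
\]
Summation gives
\[
 \frac\varepsilon m\sum_j\|y(t_j)\|_1\le E(z_{m-1})
 \le\tau\sum_j\int_\Omega g(t_j)\,d_\tau(t_j)\,\d x .
\]
Integrating over $r\in(0,\tau)$, we get
$\varepsilon\|y\|_{L^1(Q_T)}\le T\iint_{Q_T}g\,d_\tau$. As $m\to\infty$, the
right-hand side tends to $T\iint_{Q_T}gd=0$. So
$\chi^1\le\chi^2+\varepsilon t$. It remains to let $\varepsilon\to0$ and to
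exchange the two solutions.
\end{proof}

The second lemma is a Lewy--Stampacchia inequality. It is the two-obstacle
counterpart of the estimate in \cite[Section~3]{AK}.

\begin{Lem}\label{L:step}
Let $\tau>0$, $g\in L^2(\Omega)$ and $\psi\in X^2$ with $\psi\le1$. There is
$v\in X^2$ with $\psi\le v\le1$ such that $H=(v-\psi)/\tau-\Delta v$ satisfies
\begin{equation}\label{step}
 H\ge g\ \text{ in }\{v<1\},\qquad H\le g\ \text{ in }\{v>\psi\},\qquad
 g\wedge0\le H\le g\vee(-\Delta\psi).
\end{equation}
\end{Lem}

\begin{proof}
Put $m_1=(-\Delta\psi-g)_+$ and $m_2=g_+$. Let $v$ minimize
\[
 \int_\Omega\Big(\frac{(v-\psi)^2}{2\tau}+\frac12|\nabla v|^2-gv
 +m_1(\psi-v)_++m_2(v-1)_+\Big)\,\d x
\]
over $H^1(\Omega)$. The Euler--Lagrange equation and elliptic regularity give
$v\in X^2$ and
\[
 H=g+\sigma_1m_1-\sigma_2m_2 ,
\]
where
\[
 \one_{\{v<\psi\}}\le\sigma_1\le\one_{\{v\le\psi\}},\qquad
 \one_{\{v>1\}}\le\sigma_2\le\one_{\{v\ge1\}} .
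\]
This proves \eqref{step}. On $\{v<\psi\}$ we have $H\ge-\Delta\psi$, and
testing with $(\psi-v)_+$ shows that $v\ge\psi$. On $\{v>1\}$ we have
$(v-1)/\tau-\Delta v\le H\le0$, and testing with $(v-1)_+$ shows that
$v\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:phase}]
\emph{Step 1: the scheme.} Let $\tau=T/m$, $t_k=k\tau$ and $f_k=f(t_k)$. For
$k\ge1$, let $\chi_k$ be given by Lemma~\ref{L:step} with $\psi=\chi_{k-1}$
and $g=f_k$. Set
\[
 w_k=(\chi_k-\chi_{k-1})/\tau\quad(k\ge1),\qquad
 h_k=w_k-\Delta\chi_k\quad(k\ge0).
\]
The definition of $w_0$ gives $h_0\ge f_0$. Since $-\Delta\chi_k\le h_k$, the
last inequality in \eqref{step} can be iterated, and
\begin{equation}\label{hk}
 |h_k|\le f^*\vee|\Delta\chi_0|\in L^2(\Omega).
\end{equation}
On $\{w_k>0\}$ we have $\chi_{k-1}<1$, so that $h_k\le f_k$ and
$h_{k-1}\ge f_{k-1}$. On $\{w_k=0\}$ we have $\Delta w_k=0$. Therefore
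\begin{equation}\label{wk}
 w_k-w_{k-1}-\tau\Delta w_k=h_k-h_{k-1}\le|f_k-f_{k-1}|\quad\text{in }\Omega .
\end{equation}
Testing \eqref{wk} with $w_k$ and summing, we obtain the discrete form of
(ii). Together with \eqref{hk}, it bounds $\chi_k$ in $X^2$.

\emph{Step 2: passage to the limit.} By Ascoli's theorem, a subsequence of
the piecewise affine interpolants of $\chi_k$ converges to some $\chi$ in
$C([0,T];H^1(\Omega))$. We denote piecewise constant interpolants by bars.
Then
\begin{gather*}
 \bar\chi\to\chi\ \text{ strongly and }\ \bar w\to w\ \text{ weakly in }
 L^2(0,T;H^1(\Omega)),\\
 \bar f\to f\ \text{ strongly and }\ \bar h\to h\ \text{ weakly in }L^2(Q_T).
\end{gather*}
Hence $\chi\in\cW_T$, $w\ge0$, $\chi\le1$, and (i) and (ii) hold. The
inequality $(\bar h-\bar f)(1-\bar\chi)\ge0$ passes to the limit. So $h\ge f$
in $\{\chi<1\}$, and consequently $w(h-f)\ge0$ in $Q_T$. On the other hand,
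\begin{equation}\label{minty}
 \iint_{Q_T}\big(\bar w^2+\nabla\bar w\cdot\nabla\bar\chi-\bar w\bar f\,\big)
 =\iint_{Q_T}\bar w(\bar h-\bar f)\le0 .
\end{equation}
Lower semicontinuity gives $\iint_{Q_T}w(h-f)\le0$. Thus \eqref{compl} holds.
By Lemma~\ref{L:uni}, the whole sequence converges.

\emph{Step 3: proof of {\rm(iii)} and {\rm(iv)}.} Let $\varphi\ge0$ be smooth
on $\overline{Q_T}$ with $\varphi(T)=0$. We test \eqref{wk} with
$\varphi(t_{k-1})$, sum by parts and let $m\to\infty$. This gives
\[
 \iint_{Q_T}(-w\,\pt\varphi+\nabla w\cdot\nabla\varphi)
 \le\iint_{Q_T}|\pt f|\,\varphi+\int_\Omega w_0\,\varphi(0)\,\d x .
\]
Given $0\le\psi\in C_c^\infty(Q_T)$, let $\varphi$ solve
$-\pt\varphi-\Delta\varphi+j\varphi=\psi$ with the Neumann condition and
$\varphi(T)=0$. We find $\iint_{Q_T}(w-W_j)\psi\le0$, which is (iii).

In the situation of (iv), let $\chi^i$ be the solutions and $w^i$ their
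rates. They obey the bounds (i) and (ii) uniformly. Step 2 applies to them
without change, so they converge to $\chi$ in the same sense. For exact
solutions \eqref{minty} is an equality. Hence
$\|w^i\|_{L^2(Q_T)}\to\|w\|_{L^2(Q_T)}$, and the convergence of the rates is
strong.

\emph{Step 4: proof of {\rm(v)}.} We may take $t=T$. Assume first that
$f^1\ge f^2$. We claim that $\chi^1_k\ge\chi^2_k$ for all $k$. Suppose that
this holds for $k-1$. On $\{\chi^2_k>\chi^1_k\}$ we have $\chi^1_k<1$ and
$w^2_k>0$, so $h^2_k\le f^2_k\le f^1_k\le h^1_k$. Testing with
$(\chi^2_k-\chi^1_k)_+$ proves the claim for $k$.

Put $\Xi^i_k=\Delta\chi^i_k+f^i_k$. By \eqref{step},
\begin{equation}\label{Xi}
 w^i_k=(\Xi^i_k)_+\ \text{ in }\{\chi^i_k<1\},\qquad
 w^i_k\le\Xi^i_k\ \text{ in }\{w^i_k>0\}.
\end{equation}
Let $d_k=w^1_k-w^2_k$ and $D_k=\Xi^1_k-\Xi^2_k$, so that $D_0=0$. For $k\ge1$
define
\[
 A_k=\{d_k>0\}\cup\{\chi^1_k<1,\ D_k>0\},\qquad E_k=\int_{A_k}D_k\,\d x,
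\]
and put $E_0=0$. On the first set in this union, $w^1_k>0$ and
$\chi^2_k<\chi^1_k\le1$. There \eqref{Xi} gives $D_k\ge d_k$. On the second
set, \eqref{Xi} gives $d_k\ge0$. It follows that
\[
 \{d_k>0\}\subset A_k\subset\{d_k\ge0\}\cap\{D_k>0\}\cap\{\chi^1_{k-1}<1\},
 \qquad\|(d_k)_+\|_1\le E_k .
\]
The inclusions imply $\int_{A_k}D_{k-1}\,\d x\le E_{k-1}$. They also imply
$\int_{A_k}\Delta d_k\,\d x\le0$, because $d_k\in X^2$ and $\Delta d_k=0$ on
$\{d_k=0\}$. We integrate the identity
\[
 D_k=D_{k-1}+\tau\Delta d_k+\int_{t_{k-1}}^{t_k}\pt(f^1-f^2)\,\d t
\]
over $A_k$. By induction,
$\|(d_k)_+\|_1\le E_k\le\|\pt f^1-\pt f^2\|_{L^1(Q_{t_k})}$. Moreover,
$\tau\sum_{k=1}^md_k=\chi^1_m-\chi^2_m\ge0$. Hence
\[
 \tau\sum_{k=1}^m\|d_k\|_1\le2\tau\sum_{k=1}^m\|(d_k)_+\|_1
 \le2\tau\sum_{k=1}^m\|\pt f^1-\pt f^2\|_{L^1(Q_{t_k})},
\]
and \eqref{L1} follows as $m\to\infty$.

In the general case, put $f^3(t)=f^1(0)+\int_0^t(\pt f^1\vee\pt f^2)\,\d r$.
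Then $f^3\ge f^1\vee f^2$, and
\[
 |\pt f^3-\pt f^1|+|\pt f^3-\pt f^2|=|\pt f^1-\pt f^2| .
\]
We apply the ordered case to $(f^3,f^1)$ and to $(f^3,f^2)$, and add.
\end{proof}

\section{Regularity and uniqueness of strong solutions}\label{S:uni}

We use the following standard facts on the Neumann heat semigroup in a smooth
bounded domain of dimension $n\le3$. First, there is $\lambda>0$ such that,
for all $t>0$,
\begin{gather}
 \|e^{t\Delta}(v-\langle v\rangle)\|_\infty\le Ct^{-1/2}e^{-\lambda t}\|v\|_3,
 \label{sg1}\\
 \|\Delta e^{t\Delta}v\|_1\le Ct^{-1}\|v\|_1,\qquad
 \|\Delta e^{t\Delta}v\|_2\le Ct^{-1/2}\|\nabla v\|_2 .\label{sg2}
\end{gather}
These follow from the Gaussian bounds for the heat kernel and the spectral
theorem (see~\cite{Ouh}). Second, the solution of
$\pt v-\kappa\Delta v=g$ with the Neumann condition and $v(0)\in X^3$
satisfies
\begin{equation}\label{mr}
 \|\pt v\|_{L^3(Q_T)}+\|\Delta v\|_{L^3(Q_T)}
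 \le C\big(\|g\|_{L^3(Q_T)}+\|\Delta v(0)\|_3\big),
\end{equation}
with $C$ independent of $T$. This is maximal regularity~\cite{Lam}, combined
with the exponential decay of $\Delta e^{\kappa t\Delta}v(0)$. We note that
the function $t^{-1/2}e^{-\lambda t}$ in \eqref{sg1} lies in
$L^{3/2}(0,\infty)$.

For a strong solution we write
\[
 w=\pt\chi,\qquad S=\ell\,w(w-\theta).
\]
Proposition~\ref{P:phase} applies to $\chi$, with $f=\theta-\theta_c$.

\begin{Lem}\label{L:reg}
Let $(\theta,\chi)$ be a strong solution on $[0,T]$, and suppose that
\begin{equation}\label{N}
 \|\pt\theta\|_{L^2(Q_T)}+\|w\|_{L^2(Q_T)}
 +\sup_{0\le t\le T}\|\theta(t)\|_{H^1(\Omega)}\le N .
\end{equation}
Then $S$, $\pt\theta$ and $\Delta\theta$ are bounded in $L^3(Q_T)$, and
$\theta$, $w$ and $\Delta\chi$ are bounded in $L^\infty(Q_T)$. The bounds
depend on $N$ and on the data of the problem, but not on $T$. Moreover,
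\[
 \theta(x,t)\ge(\min\theta_0)\exp\big(-\ell\,\|w\|_{L^\infty(Q_T)}\,t\big).
\]
\end{Lem}

\begin{proof}
Let $W_1$ be as in Proposition~\ref{P:phase}(iii). Testing its equation with
$W_1+\pt W_1$ bounds $W_1$ in
$L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^1(\Omega))$. Since $0\le w\le W_1$
and $H^1(\Omega)\subset L^6(\Omega)$, we obtain bounds for $w$ in
$L^\infty(0,T;L^6(\Omega))$ and in $L^3(0,T;L^6(\Omega))$. Hence
\[
 \|S\|_{L^3(Q_T)}\le\ell\,\|w\|_{L^3(0,T;L^6)}
 \big(\|w\|_{L^\infty(0,T;L^6)}+\|\theta\|_{L^\infty(0,T;L^6)}\big)\le C .
\]
By \eqref{mr}, $\pt\theta$ and $\Delta\theta$ are bounded in $L^3(Q_T)$.
Duhamel's formula and \eqref{sg1} bound $\theta-\langle\theta\rangle$ in
$L^\infty(Q_T)$, and $\langle\theta\rangle$ is bounded by \eqref{N}.

The source $|\pt\theta|+w$ of $W_1$ is now bounded in $L^3(Q_T)$, and
\eqref{sg1} gives
\[
 \|e^{-t}e^{t\Delta}v\|_\infty\le Ce^{-t}(1+t^{-1/2})\|v\|_3 .
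\]
So $W_1$, and with it $w$, is bounded in $L^\infty(Q_T)$. The bound for
$\Delta\chi=w-h$ follows from Proposition~\ref{P:phase}(i). The last assertion
is the maximum principle for
$\pt\theta-\kappa\Delta\theta+\ell w\theta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uni}]
Every strong solution satisfies \eqref{N} for some $N$. So the regularity
assertions follow from Lemma~\ref{L:reg} and Proposition~\ref{P:phase}(ii).

Let $(\theta^1,\chi^1)$ and $(\theta^2,\chi^2)$ be strong solutions, and put
\[
 \vartheta=\theta^1-\theta^2,\qquad\sigma=S^1-S^2,\qquad
 y(t)=\|\sigma\|_{L^1(Q_t)} .
\]
By the regularity just proved, $\sigma\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{sigma}
 |\sigma|\le C\big(|w^1-w^2|+|\vartheta|\big).
\end{equation}
Duhamel's formula gives $\|\vartheta(t)\|_1\le y(t)$ and
\[
 \pt\vartheta(t)=\sigma(t)+\int_0^t\kappa\Delta e^{\kappa r\Delta}\sigma(t-r)\,\d r .
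\]
Let $0<\varepsilon\le1$. We use the first estimate in \eqref{sg2} for
$r>\varepsilon$ and the second for $r<\varepsilon$. With $C$ depending on $T$
and on the two solutions, this yields
\[
 \|\pt\vartheta\|_{L^1(Q_t)}\le C\big(1+\log(1/\varepsilon)\big)y(t)+C\sqrt\varepsilon .
\]
Let $\omega(r)=r\log(e+1/r)$ for $r>0$, and $\omega(0)=0$. If $y(t)>0$, we
choose $\varepsilon=y(t)^2\wedge1$. If $y(t)=0$, then $\vartheta=0$ in $Q_t$.
In both cases $\|\pt\vartheta\|_{L^1(Q_t)}\le C\omega(y(t))$. Combining this
with \eqref{sigma} and \eqref{L1}, we obtain
\[
 y(t)\le C\int_0^t\omega(y(r))\,\d r .
\]
The function $\omega$ is increasing, and $\int_0^1\d r/\omega(r)=\infty$.
Osgood's lemma gives $y=0$. Thus $\theta^1=\theta^2$, and $\chi^1=\chi^2$ by
Lemma~\ref{L:uni}.
\end{proof}

\section{A weighted estimate and global existence}\label{S:ex}

We first show that a solution can be continued as long as the heat source
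stays bounded in $L^3$. The case $T=0$ of the next lemma is local existence.

\begin{Lem}\label{L:ext}
For all $R,T_0>0$ there is $\varepsilon\in(0,1]$ with the following property.
Every strong solution on $[0,T]$ with $0\le T\le T_0$ and
$\|S\|_{L^3(Q_T)}\le R$ extends to a strong solution on $[0,T+\varepsilon]$.
\end{Lem}

\begin{proof}
Put $T'=T+\varepsilon$, and let
\[
 \mathcal K=\big\{g\in L^3(Q_{T'})\colon g=S\text{ in }Q_T,\
 \|g\|_{L^3(Q_{T'}\setminus Q_T)}\le1\big\}.
\]
For $g\in\mathcal K$, let $\theta_g$ solve
$\pt\theta_g-\kappa\Delta\theta_g=g$ with the Neumann condition and
$\theta_g(0)=\theta_0$. Let $w_g$ be the rate of the solution of \eqref{P} on
$[0,T']$ with $f=\theta_g-\theta_c$. Define
$\mathcal Tg=\ell\,w_g(w_g-\theta_g)$. By Lemma~\ref{L:uni}, $\mathcal Tg=S$
in $Q_T$.

Estimates \eqref{sg1} and \eqref{mr}, together with
Proposition~\ref{P:phase}(iii) for $j=0$, give
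\[
 \|\pt\theta_g\|_{L^3(Q_{T'})}+\|\theta_g\|_{L^\infty(Q_{T'})}
 +\|w_g\|_{L^\infty(Q_{T'})}\le M ,
\]
where $M$ depends only on $R$, $T_0$ and the data. Hence
$\mathcal T\mathcal K\subset\mathcal K$ as soon as
$\ell M^2(|\Omega|\varepsilon)^{1/3}\le1$.

Suppose that $g_i\to g$ weakly in $\mathcal K$. Then
$\theta_{g_i}\to\theta_g$ in $L^2(Q_{T'})$ by compactness, and
$w_{g_i}\to w_g$ in $L^2(Q_{T'})$ by Proposition~\ref{P:phase}(iv). These
functions are uniformly bounded, so $\mathcal Tg_i\to\mathcal Tg$ in
$L^3(Q_{T'})$. Since $\mathcal K$ is convex and weakly compact, Schauder's
theorem provides a fixed point. It gives the required extension.
\end{proof}

We now choose the weights. The first is $1/s$, and the second is
\begin{equation}\label{b}
 b(s)=\frac{9s-5}{3s^2(5-s)},\qquad\frac12\le s\le\frac{17}4 .
\end{equation}

\begin{Lem}\label{L:weight}
On $[\frac12,\frac{17}4]$, the function $b$ solves the Riccati equation
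\begin{equation}\label{ric}
 b'=\tfrac38\,s\,(b-s^{-2})^2 .
\end{equation}
There is a number $c_0>0$ such that, for all $s$ in this interval and all
$\xi,\eta,\zeta\in\R$,
\begin{equation}\label{Q}
 \mathcal Q_s:=\xi^2+\tfrac12\eta^2+\zeta^2-\xi\zeta+\eta\zeta
 -s\big(b(s)-\tfrac12\big)\xi\eta\ \ge\ c_0(\xi^2+\eta^2+\zeta^2).
\end{equation}
\end{Lem}

\begin{proof}
Equation \eqref{ric} follows from
\[
 b-s^{-2}=\frac{4(3s-5)}{3s^2(5-s)},\qquad b'=\frac{2(3s-5)^2}{3s^3(5-s)^2}.
\]
To prove \eqref{Q}, put
\[
 \phi(s)=s\,b(s)-\frac{1+s}2=\frac8{3(5-s)}-\frac{1+s}2-\frac1{3s}.
\]
Completing squares, we find
\[
 \mathcal Q_s=\Big(\zeta+\frac{\eta-\xi}2\Big)^2+\Big(\frac\eta2-\phi\,\xi\Big)^2
 +\Big(\frac34-\phi^2\Big)\xi^2 .
\]
Since $(6/7)^2<3/4$, it suffices to show that $|\phi|\le6/7$.

The function $\frac8{3(5-s)}-\frac{1+s}2$ is convex. It is negative at
$s=\frac12$ and equals $\frac{67}{72}$ at $s=\frac{17}4$. Hence
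\[
 \phi\le\frac{67}{72}-\frac4{51}=\frac{1043}{1224}<\frac67 .
\]
For the lower bound, we compute
\begin{align*}
 42s(5-s)\Big(\phi+\frac67\Big)&=21s^3-120s^2+201s-70\\
 &=21\Big(s-\frac12\Big)\Big(s-\frac{13}5\Big)^2+\frac{49+222s-15s^2}{50}.
\end{align*}
The last expression is positive for $\frac12\le s\le5$.
\end{proof}

The following estimate is the core of the paper.

\begin{Prop}[Weighted estimate]\label{P:key}
Let $(\theta,\chi)$ be a strong solution on $[0,T_*)$, and let
$0\le t_0<T_*\le\infty$. Suppose that
\begin{equation}\label{range}
 \ell\,\big(\chi(x,t)-\chi(x,t_0)\big)\le\tfrac54
 \qquad\text{in }\Omega\times(t_0,T_*).
\end{equation}
Then there is a constant $C$ such that, for every $T\in(t_0,T_*)$,
\begin{equation}\label{key}
 \int_{t_0}^T\!\!\int_\Omega\big(w^4+(\pt\theta)^2\big)\,\d x\,\d t
 +\|\nabla\theta(T)\|_2^2+\|\theta(T)\|_3^3\le C .
\end{equation}
\end{Prop}

\begin{proof}
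Fix $t_1\in(t_0,T_*)$. Constants in this proof may depend on the solution on
$[0,t_1]$, but not on $T$. The symbol $\iint$ denotes integration over
$\Omega\times(t_0,T)$. Put
\[
 u=\chi-\chi(t_0),\qquad s=\tfrac12+3\ell u,\qquad
 \gamma=\Delta\chi(t_0)-\theta_c .
\]
By \eqref{range}, $s$ takes values in $[\frac12,\frac{17}4]$. Also
$\pt s=3\ell w$ and $\nabla s=3\ell\nabla u$. Theorem~\ref{T:uni} shows that
$\gamma\in L^\infty(\Omega)$, that $\theta>0$, and that $w$ and $\theta$ lie
in $L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))$. This justifies the tests below.

\emph{Step 1: the differentiated phase equation.} Let $\tau>0$ be small, and
write $v^\tau(t)=v(t-\tau)$. On $\{w>0\}$ we have $\chi^\tau\le\chi<1$. There
\eqref{compl} gives $h=\theta-\theta_c$ and
$h^\tau\ge\theta^\tau-\theta_c$. Therefore
\[
 w-w^\tau-\Delta(\chi-\chi^\tau)\le\theta-\theta^\tau\qquad\text{in }\{w>0\}.
\]
We multiply by $w^2/(\tau s)$ and integrate over $\Omega\times(t_0+\tau,T)$.
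Since $3w^2(w-w^\tau)\ge w^3-(w^\tau)^3$, we have
\[
 \frac{3w^2(w-w^\tau)}s\ge\frac{w^3}s-\Big(\frac{w^3}s\Big)^{\!\tau}
 -\Big(\frac1s-\frac1{s^\tau}\Big)(w^\tau)^3 .
\]
After division by $\tau$, the integral of the first two terms on the right is
at least $-2|\Omega|\,\|w\|^3_{L^\infty(Q_{t_1})}$. As $\tau\to0$, the
difference quotients of $1/s$, $\nabla\chi$ and $\theta$ converge in $L^2$ to
$-3\ell w/s^2$, $\nabla w$ and $\pt\theta$. We obtain
\begin{equation}\label{I}
 \iint\Big(\frac{\ell w^4}{s^2}-\frac{w^2\,\pt\theta}s+\frac{2w}s|\nabla w|^2
 -\frac{3\ell w^2}{s^2}\nabla w\cdot\nabla u\Big)\le C .
\end{equation}

\emph{Step 2: the phase equation itself.} On $\{w>0\}$, \eqref{compl} reads
$w-\theta-\Delta u=\gamma$. We multiply by $\ell\,b(s)w^3$ and integrate by
parts. With $b=b(s)$ and $b'=b'(s)$,
\begin{equation}\label{II}
 \iint\Big(\ell b\,w^3(w-\theta)+3\ell b\,w^2\nabla w\cdot\nabla u
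 +3\ell^2b'w^3|\nabla u|^2\Big)=\ell\iint b\,\gamma\,w^3 .
\end{equation}

\emph{Step 3: the heat equation.} Testing \eqref{heat} with $\pt\theta/\ell$
gives
\begin{equation}\label{III}
 \frac\kappa{2\ell}\|\nabla\theta(T)\|_2^2
 +\iint\Big(\frac{(\pt\theta)^2}\ell+w(\theta-w)\,\pt\theta\Big)\le C .
\end{equation}
Next we test \eqref{heat} with $\theta^2/2$ and discard the nonnegative
gradient term. Because $w\ge0$ and $\theta>0$,
\[
 \theta^2w(\theta-w)\ge\theta w^2(\theta-w)=w^3(\theta-w)+w^2(\theta-w)^2 .
\]
Hence
\begin{equation}\label{IV}
 \frac16\|\theta(T)\|_3^3
 +\frac\ell2\iint\Big(w^3(\theta-w)+w^2(\theta-w)^2\Big)\le C .
\end{equation}

\emph{Step 4: summation.} We add \eqref{I}--\eqref{IV}. By \eqref{ric}, the
terms that contain $\nabla w$ or $\nabla u$ sum to
\begin{multline*}
 \frac{2w}s|\nabla w|^2+3\ell\,(b-s^{-2})\,w^2\,\nabla w\cdot\nabla u
 +3\ell^2b'w^3|\nabla u|^2\\
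 =\frac{2w}s\,\Big|\nabla w+\frac{3\ell}4\,s\,(b-s^{-2})\,w\nabla u\Big|^2\ge0 .
\end{multline*}
The other integrands on the left-hand sides sum to $\ell\mathcal Q_s$,
evaluated at
\[
 \xi=\frac{w^2}s,\qquad\eta=w(\theta-w),\qquad\zeta=\frac{\pt\theta}\ell .
\]
Therefore \eqref{Q} gives
\[
 \frac\kappa{2\ell}\|\nabla\theta(T)\|_2^2+\frac16\|\theta(T)\|_3^3
 +c_0\,\ell\iint\Big(\frac{w^4}{s^2}+\frac{(\pt\theta)^2}{\ell^2}\Big)
 \le C+C\iint w^3 .
\]
Finally, $w^3\le\varepsilon w^4+C_\varepsilon w$ for every $\varepsilon>0$,
and
\[
 \iint w=\int_\Omega\big(\chi(T)-\chi(t_0)\big)\,\d x\le|\Omega| .
\]
Taking $\varepsilon$ small proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:crit} and~\ref{T:ex}]
By Lemma~\ref{L:ext} and Theorem~\ref{T:uni}, there is a maximal strong
solution on some interval $[0,T_*)$ with $T_*>0$. Suppose that \eqref{range}
holds for some $t_0<T_*$. We use \eqref{key}, the inequality $w^2\le w+w^4$
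and the bound $\iint_{Q_T}w\le|\Omega|$. They show that \eqref{N} holds for
all $T<T_*$ with one constant $N$.

By Lemma~\ref{L:reg}, $S\in L^3(Q_{T_*})$ and
$\theta,w,\Delta\chi\in L^\infty(Q_{T_*})$. If $T_*$ were finite,
Lemma~\ref{L:ext} with $T$ close to $T_*$ would extend the solution beyond
$T_*$. Hence $T_*=\infty$, which proves Theorem~\ref{T:crit}.

If $\ell\le5/4$, then \eqref{range} holds with $t_0=0$, because
$0\le\chi\le1$. This proves Theorem~\ref{T:ex}.
\end{proof}

\section{Long-time behavior}\label{S:long}

\begin{proof}[Proof of Theorem~\ref{T:long}]
The function $\chi$ is nondecreasing in time. By Theorem~\ref{T:ex} and
elliptic regularity, $\chi(t)$ is bounded in $X^r$ for every finite $r$. Hence
it converges in $C^1(\overline\Omega)$, and weakly in $X^2$, to its pointwise
limit $\chi_\infty$.

By \eqref{compl}, $S=\ell\,w(\Delta\chi-\theta_c)$. Integrating \eqref{heat}
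over $\Omega$, we see that the energy \eqref{energy} is constant. Consequently
$\langle\theta(t)\rangle$ has a limit $\theta_\infty$, and the limit pair has
the same energy. Next, Duhamel's formula and \eqref{sg1} give
\[
 \|\theta(t)-\langle\theta(t)\rangle\|_\infty
 \le Ct^{-1/2}e^{-\lambda\kappa t}\|\theta_0\|_3
 +C\int_0^tr^{-1/2}e^{-\lambda\kappa r}\|S(t-r)\|_3\,\d r .
\]
We proved in Section~\ref{S:ex} that $S\in L^3(Q_\infty)$. So the last
integral is the convolution of a function in $L^{3/2}(\R)$ with a function in
$L^3(\R)$, and it tends to zero as $t\to\infty$. Thus
$\theta(t)\to\theta_\infty$ uniformly.

Dividing \eqref{heat} by $\theta$, we obtain the entropy balance
\[
 \frac{\d}{\d t}\int_\Omega(\log\theta+\ell\chi)\,\d x
 =\int_\Omega\Big(\kappa\frac{|\nabla\theta|^2}{\theta^2}+\ell\frac{w^2}\theta\Big)\,\d x\ge0 .
\]
Hence $\langle\theta(t)\rangle\ge\exp(\langle\log\theta_0\rangle-\ell)$ by
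Jensen's inequality, and $\theta_\infty>0$.

Finally, \eqref{compl} gives
$(w-\Delta\chi-\theta+\theta_c)(1-\chi)\ge0$. We test this with a nonnegative
function of $x$, integrate over $m<t<m+1$, and let $m\to\infty$. Since
$w\in L^1(Q_\infty)$, the limit is
$(-\Delta\chi_\infty-\theta_\infty+\theta_c)(1-\chi_\infty)\ge0$.
\end{proof}

\section{The formulation as an inclusion}\label{S:incl}

It remains to check that the solutions above are the strong solutions of
\eqref{F1}--\eqref{F2}. The rescaling in Section~\ref{S:intro} turns
\eqref{F1} into \eqref{heat}. It turns \eqref{F2} into \eqref{incl} below,
with $f=\theta-\theta_c$.

\begin{Prop}
Let $f\in L^2(Q_T)$, and let $\chi\in\cW_T$ satisfy $\chi(0)=\chi_0$. Then
\eqref{P} holds if and only if there are $\alpha,\beta\in L^2(Q_T)$ such that
\begin{equation}\label{incl}
 \pt\chi+\alpha-\Delta\chi+\beta=f,\qquad
 \alpha\in\partial I_{[0,\infty)}(\pt\chi),\qquad
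 \beta\in\partial I_{[0,1]}(\chi).
\end{equation}
\end{Prop}

\begin{proof}
Assume \eqref{incl}. Then $w\ge0$ and $0\le\chi\le1$. On $\{\chi<1\}$, both
$\alpha$ and $\beta$ are nonpositive, so $h\ge f$. Since $w=0$ on
$\{\chi=0\}\cup\{\chi=1\}$, both $\alpha$ and $\beta$ vanish on $\{w>0\}$. This
is \eqref{compl}.

Conversely, assume \eqref{compl}, and put $\alpha=-(h-f)_+$ and
$\beta=(f-h)_+$. Then $\alpha\le0$, with equality on $\{w>0\}$. Also
$\beta\ge0$, with equality on $\{\chi<1\}$. Since $\chi\ge\chi_0\ge0$, we
obtain \eqref{incl}.
\end{proof}

We close with the limits of the method. The number $5/4$ enters only through
the length of the interval in Lemma~\ref{L:weight}. Other weights might
enlarge it somewhat, but the solution \eqref{b} of the Riccati equation blows
up at $s=5$, and we see no way to cover all $\ell$ by an estimate of this
kind. The sign of $\pt\chi$ is used in Steps 3 and 4 of the proof of
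Proposition~\ref{P:key}, so the reversible model is not covered either.

\end{document}
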